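\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{array}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Constructing partial ovoids of optimal order through lattices and trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} In 1988, Conway, Kleidman and Wilson [Geom. Dedicata 26: 157--170, 1988] used the lattice $E_8$ to construct ovoids of the hyperbolic quadric $Q^+(7,p)$ for every prime $p$. For non-prime $q\equiv 1 \pmod 6$ no ovoid of $Q^+(7,q)$ is known, and the partial ovoids known to us have $O(q^2)$ points, against the upper bound $q^3+1$. In this paper we determine the order of magnitude of the largest partial ovoid for $q=p^h$ with $h$ fixed, and we do so in every rank. It is $\Theta(q^n)$ for $Q^+(2n+1,q)$ and $\Theta(q^{2n+1})$ for the Hermitian polar space $H(2n+1,q^2)$, so the ovoid bound is attained up to an explicit constant factor. We first show that a suitable trace function moves the problem from $\F_q$ to $\F_p$ with no loss of density. We then solve the problem over $\F_p$ with lattice points in a ball. In particular, for every odd prime $p$ and $q=p^2$, the quadric $Q^+(7,q)$ has a partial ovoid and a partial spread of size greater than $\frac{\pi^4}{384}q^3>q^3/4$. We also obtain lower bounds for the other orthogonal and Hermitian polar spaces. The existence of ovoids in the open cases is not decided here.

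\medskip

\section{Introduction}\label{sec:intro}

In what follows $p$ is a prime and $q=p^h$, and we also regard $\F_q$ as an $h$-dimensional vector space over $\F_p$. The points of an orthogonal or Hermitian {\it polar space} $\mathcal P$ are the singular points of a nondegenerate quadratic or Hermitian form, and its {\it generators} are the maximal totally singular subspaces. A {\it partial ovoid} is a set of pairwise non-orthogonal points of $\mathcal P$. It meets each generator at most once, and it is an {\it ovoid} if it meets each generator exactly once. We write $\alpha(\mathcal P)$ for the largest size of a partial ovoid. Counting generators gives
\begin{equation}\label{upper}
\alpha(Q^+(2n+1,q))\leq q^n+1,\qquad \alpha(H(2n+1,q^2))\leq q^{2n+1}+1,
\end{equation}
with equality exactly when an ovoid exists \cite{Thas}. Ovoids are closely tied to spreads, translation planes and Kerdock sets, see \cite{Kantor}.

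Whether (\ref{upper}) is attained is a long-standing question in finite geometry. Table \ref{table1} summarizes what is known, and \cite{DKM} is a detailed survey. The best known open case is $Q^+(7,q)$, which has been undecided for all non-prime $q\equiv1\pmod 6$ since the work of Kantor \cite{Kantor} and of Conway, Kleidman and Wilson \cite{CKW}. The smallest such values are $q=25$ and $q=49$.

\begin{table}[h]
\centering
\caption{Existence of ovoids in $Q^+(2n+1,q)$ and $H(2n+1,q^2)$}
\label{table1}
\begin{tabular}{|l|l|l|l|}
\hline
Polar space & Conditions & Ovoids & Source\\
\hline
$Q^+(5,q)$, $H(3,q^2)$ & all $q$ & exist & see \cite{DKM}\\
\hline
$Q^+(7,q)$ & $q$ even, or $q\equiv 0,2 \pmod 3$ & exist & \cite{Kantor}\\
\hline
$Q^+(7,q)$ & $q$ prime & exist & \cite{CKW,Moorhouse-E8}\\
\hline
$Q^+(7,q)$ & $q\equiv 1\pmod 6$, $q$ not prime & none known & see \cite{DKM}\\
\hline
$Q^+(2n+1,q)$ & $n\geq4$ & none known; none if $n$ is large in terms of $p$ & \cite{BM}\\
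\hline
$H(2n+1,q^2)$ & $n\geq2$ & none known; none if $n$ is large in terms of $p$ & \cite{Moorhouse-H}\\
\hline
\end{tabular}
\end{table}

Where no ovoid is available, one asks how large $\alpha(\mathcal P)$ is. Bounds and constructions can be found in \cite{DKMS-O,DKMS-H,CDPS} and the references there. In the open cases of Table \ref{table1} even the exponent of $q$ appears to be undetermined. For example, an ovoid of a subquadric $Q^+(5,q)$ is a partial ovoid of $Q^+(7,q)$ of size $q^2+1$. For non-prime $q\equiv 1\pmod 6$ we are not aware of a published construction with a larger exponent.

Our aim is to show that (\ref{upper}) is sharp up to a factor that does not depend on the characteristic. For a positive integer $D$, let
\begin{equation*}
\gamma_D=\frac{(\pi/2)^{D/2}}{\Gamma(D/2+1)},
\end{equation*}
which is the volume of a ball of radius $1/\sqrt2$ in $\R^D$. For every odd $q=p^h$ and every $n\geq 2$ we prove that
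\begin{align*}
\alpha(Q^+(2n+1,q))&>\gamma_{8\lceil d/8\rceil}\,q^n, && d=(2n-4)h+4,\\
\alpha(H(2n+1,q^2))&>\gamma_{8\lceil d/8\rceil}\,q^{2n+1}, && d=(4n-4)h+4.
\end{align*}
This determines the order of magnitude of $\alpha$ for fixed $n$ and $h$. For fixed $n$ it determines the exponent of $q$ whenever $\log (2h)=o(\log p)$. In general the dependence on $h$ cannot be removed, see Remark \ref{rmk-h}. Our bounds are collected in Table \ref{table2}.

\begin{table}[h]
\centering
\caption{Lower bounds obtained in this paper ($q=p^h$ odd, $c>0$ depends only on $n$ and $h$)}
\label{table2}
\begin{tabular}{|l|l|l|l|l|}
\hline
Polar space & Conditions & Partial ovoid & Size of an ovoid & Source\\
\hline
$Q^+(7,q)$ & $h=2$ & $0.2536\,q^3$ & $q^3+1$ & Corollary \ref{cor-7}\\
\hline
$Q^+(9,q)$ & $h=1$ & $0.2536\,q^4$ & $q^4+1$ & Corollary \ref{cor-main}\\
\hline
$H(5,q^2)$ & $h=1$ & $0.2536\,q^5$ & $q^5+1$ & Corollary \ref{cor-main}\\
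\hline
$Q^+(2n+1,q)$ & $n\geq2$ & $c\,q^n$ & $q^n+1$ & Corollary \ref{cor-main}\\
\hline
$H(2n+1,q^2)$ & $n\geq2$ & $c\,q^{2n+1}$ & $q^{2n+1}+1$ & Corollary \ref{cor-main}\\
\hline
$Q(2n,q)$ & $n\geq3$ & $c\,q^{n-1/2}$ & $q^n+1$ & Corollary \ref{cor-other}\\
\hline
$Q^-(2n+1,q)$ & $n\geq3$ & $c\,q^{n}$ & $q^{n+1}+1$ & Corollary \ref{cor-other}\\
\hline
$H(2n,q^2)$ & $n\geq2$ & $c\,q^{2n}$ & $q^{2n+1}+1$ & Corollary \ref{cor-other}\\
\hline
\end{tabular}
\end{table}

In affine coordinates, the task is to find a large set $A$ in a quadratic space $(V,Q)$ with $Q(x-y)\neq0$ for all distinct $x,y\in A$. We take $A$ to be a union of cosets of an $\F_p$-subspace $U$, and we treat two kinds of pairs separately.

$i)$ For $x,y$ in different cosets, a trace of $Q(x-y)$ is the residue of an integer strictly between $0$ and $p$, because the cosets are indexed by lattice points in a small ball.

$ii)$ For $x,y$ in the same coset, this trace vanishes, but $Q(x-y)$ is a nonzero polynomial of small degree in a generator of $\F_q$ over $\F_p$.

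The use of a positive definite lattice modulo $p$ in this subject comes from \cite{CKW}. For $h=1$ only $i)$ is needed; that argument is short and may be familiar to experts. The main point of this paper is the passage to $h\geq2$. The idea of proving that a quadratic form does not vanish by first taking a trace, and then working on the subspace where the trace vanishes, is due to K\"olsch, Santonastaso and Zhou \cite{KSZ}. They apply it to additive subgroups of a four-dimensional space in order to construct semifields. In our setting the dimension is arbitrary and the set is not additive. Degree arguments like the one in $ii)$ are standard for semifields, see for instance \cite{Sheekey}.

Section \ref{sec:prelim} fixes notation and gives the criterion that reduces the problem to the prime field. Section \ref{sec:main} contains the constructions, first over $\F_p$ and then over $\F_q$. Section \ref{sec:concl} sums up. The Appendix treats two non-hyperbolic cases, which are needed only for the last three rows of Table \ref{table2}.

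\section{Preliminaries}\label{sec:prelim}

From now on $p$ is odd. A {\it quadratic space} $(V,Q)$ over $\F_q$ is a finite-dimensional vector space with a quadratic form whose polar form
\begin{equation*}
b(x,y)=Q(x+y)-Q(x)-Q(y)
\end{equation*}
is nondegenerate. Its {\it Witt index} is the largest dimension of a subspace on which $Q$ vanishes. We use the following standard facts \cite{HT}. A quadratic space of Witt index $k$ is the orthogonal sum of $k$ hyperbolic planes and an anisotropic space of dimension $0$, $1$ or $2$. It is called {\it hyperbolic}, {\it parabolic} or {\it elliptic} accordingly. The anisotropic plane is $\F_{q^2}$ with the norm form, and the orthogonal sum of two such planes is hyperbolic. A space of dimension $2m$ is hyperbolic if and only if $(-1)^m\det b$ is a square. If $Q$ vanishes on a subspace $S$, then $S\subseteq S^\perp$, and $Q$ makes $S^\perp/S$ a quadratic space of the same type as $V$ and of dimension $\dim V-2\dim S$.

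We call a subset $A$ of a quadratic space {\it null-free} if $Q(x-y)\neq0$ for all distinct $x,y\in A$. This property does not change when $Q$ is multiplied by a nonzero scalar. The next lemma is the usual affine description of partial ovoids.

\begin{lem}\label{affine}
Let $A$ be a null-free subset of a quadratic space $(V,Q)$ over $\F_q$.

1) The quadric $X_0X_1+Q(x)=0$ in the projective space of $\F_q^2\oplus V$, which has the same type as $Q$, has a partial ovoid of size $|A|+1$.

2) If $V=\F_{q^2}^k$ and $Q(z)=\sum_{i=1}^k z_i^{q+1}$, then $H(k+1,q^2)$ has a partial ovoid of size $q|A|+1$.
\end{lem}
\begin{proof}
1) The vectors $P_\infty=(0,1,0)$ and $P_x=(1,-Q(x),x)$, $x\in A$, are singular. The polar form takes the value $1$ on $(P_x,P_\infty)$. On $(P_x,P_y)$ it takes the value
\begin{equation*}
-Q(x)-Q(y)+b(x,y)=-Q(x-y),
\end{equation*}
which is nonzero for $x\neq y$.

2) On $\F_{q^2}^{k+2}$ take the Hermitian form
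\begin{equation*}
\eta\big((x_0,x_1,z),(x_0',x_1',z')\big)=x_0x_1'^{\,q}+x_1x_0'^{\,q}+\sum_{i=1}^k z_iz_i'^{\,q}.
\end{equation*}
For $z\in A$ and each of the $q$ elements $t\in\F_{q^2}$ with $t^q=-t$, put $P_{z,t}=(1,t-Q(z)/2,z)$. Then
\begin{equation*}
\eta(P_{z,t},P_{z',t'})=t-t'-\frac{Q(z)+Q(z')}{2}+\sum_{i=1}^k z_iz_i'^{\,q}.
\end{equation*}
For $z=z'$ this equals $t-t'$. So each $P_{z,t}$ is singular, and $P_{z,t}$ and $P_{z,t'}$ are not orthogonal for $t\neq t'$. For $z\neq z'$ its trace to $\F_q$ equals $-Q(z-z')\neq0$. Finally, $P_\infty=(0,1,0)$ is singular and $\eta(P_{z,t},P_\infty)=1$.
\end{proof}

By a {\it trace function} we mean a nonzero $\F_p$-linear map $\lambda:\F_q\to\F_p$, that is, a map $x\mapsto{\rm Tr}_{\F_q/\F_p}(\beta x)$ with $\beta\neq0$. If $(V,Q)$ is a quadratic space over $\F_q$, then $(V,\lambda\circ Q)$ is a quadratic space over $\F_p$. Indeed, for $x\neq0$ the map $b(x,\cdot)$ is onto $\F_q$, so $\lambda\circ b$ is nondegenerate. If $Q$ vanishes on a subspace of half the dimension, then so does $\lambda\circ Q$. Hence $\lambda\circ Q$ is hyperbolic whenever $Q$ is.

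The following criterion is the basis of the construction.

\begin{lem}\label{fundamental}
Let $(V,Q)$ be a quadratic space of dimension $e$ over $\F_q$, and let $\lambda$ be a trace function. Suppose that $U$ is an $\F_p$-subspace of $V$ such that
\begin{equation}\label{condition}
\lambda(Q(u))=0\quad\text{and}\quad Q(u)\neq0\qquad\text{for all } u\in U\setminus\{0\}.
\end{equation}
Let $W=U^\perp/U$, where $\perp$ refers to $\lambda\circ b$. Then $\lambda\circ Q$ makes $W$ a quadratic space of dimension $eh-2\dim_{\F_p}U$ over $\F_p$, which is hyperbolic if $Q$ is. If $B\subseteq W$ is null-free, then its preimage $A\subseteq U^\perp$ is null-free in $(V,Q)$, and
\begin{equation}\label{density}
\frac{|A|}{\sqrt{|V|}}=\frac{|B|}{\sqrt{|W|}}.
\end{equation}
\end{lem}
\begin{proof}
The form $\lambda\circ Q$ vanishes on $U$, so the statements on $W$ follow from the facts recalled above. Denote the induced form by $\overline Q$, and let $x,y\in A$ be distinct. If $x-y\in U$, then $Q(x-y)\neq0$ by (\ref{condition}). Otherwise $x+U$ and $y+U$ are distinct elements of $B$, and
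\begin{equation*}
\lambda(Q(x-y))=\overline Q\big((x+U)-(y+U)\big)\neq0,
\end{equation*}
so again $Q(x-y)\neq0$. Since $|A|=|U||B|$ and $|V|=|U|^2|W|$, we obtain (\ref{density}).
\end{proof}

A lattice $L\subseteq\R^D$ of rank $D$ is {\it even} if $x\cdot x\in2\Z$ for all $x\in L$. Its {\it covolume} is the square root of the determinant of a Gram matrix. The lattice $E_8$ is even, has covolume $1$, and has $240$ roots, that is, vectors with $x\cdot x=2$ \cite{CS}.

\section{Partial ovoids of optimal order}\label{sec:main}

We want null-free sets of size comparable to $\sqrt{|V|}$. In the first subsection we find them over $\F_p$. In the second we construct a subspace $U$ satisfying (\ref{condition}) and apply Lemma \ref{fundamental}.

\subsection{The ground field is a prime field}

We begin with a lemma that turns a lattice into a null-free set. The averaging step in its proof is Blichfeldt's \cite{Blichfeldt}.

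\begin{lem}\label{ball}
Let $(W,Q)$ be a quadratic space over $\F_p$, and let $L\subseteq\R^D$ be an even lattice of covolume $\Delta$. Suppose that $\varphi:L\to W$ is a group homomorphism with
\begin{equation}\label{compatible}
Q(\varphi(x))\equiv \frac{x\cdot x}{2}\pmod p\qquad\text{for all }x\in L.
\end{equation}
Then $W$ has a null-free subset of size at least $\gamma_D\,p^{D/2}/\Delta$.
\end{lem}
\begin{proof}
Let $K$ be an open ball of radius $\sqrt{p/2}$ in $\R^D$. Its volume is $\gamma_Dp^{D/2}$. The integral of $|L\cap(K+c)|$ over all $c$ in a fundamental domain of $L$ equals this volume. Hence, for some $c$, the set $X=L\cap(K+c)$ has at least $\gamma_Dp^{D/2}/\Delta$ elements.

Two distinct points $x,y\in X$ are at distance less than $\sqrt{2p}$. So $(x-y)\cdot(x-y)/2$ is an integer strictly between $0$ and $p$, and (\ref{compatible}) gives $Q(\varphi(x)-\varphi(y))\neq0$. Therefore $\varphi$ is injective on $X$ and $\varphi(X)$ is null-free.
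\end{proof}

\begin{thm}\label{prime}
Let $(W,Q)$ be a quadratic space over $\F_p$ of dimension $d$ and Witt index $k\geq1$, and let $j=\lceil k/4\rceil$. Then $W$ has a null-free subset of size at least $c\,p^{d/2}$, where

1) $c=\gamma_{8j}$ if $W$ is hyperbolic;

2) $c=\gamma_{8j+1}/\sqrt2$ if $W$ is parabolic;

3) $c=\gamma_{8j+4}$ if $W$ is elliptic.
\end{thm}
\begin{proof}
We prove 1) here, and 2) and 3) in the Appendix.

Let $\Lambda$ be the orthogonal sum of $j$ copies of $E_8$. The form $x\cdot x/2$ induces a quadratic form on $\Lambda/p\Lambda$ whose polar form has determinant $1$. The dimension is $8j$ and $(-1)^{4j}=1$, so this space is hyperbolic for every odd $p$. Choose a subspace $S\subseteq\Lambda/p\Lambda$ of dimension $4j-k$ on which the form vanishes. Then $S^\perp/S$ is hyperbolic of dimension $2k=d$, and we may identify it with $W$.

Let $L_1\subseteq\Lambda$ be the preimage of $S^\perp$, and let $\varphi_1:L_1\to S^\perp/S$ be the natural map. Then $L_1$ is an even lattice of rank $8j$, and $\varphi_1$ satisfies (\ref{compatible}). The index of $L_1$ in $\Lambda$ is $p^{4j-k}$, and this is also its covolume. Lemma \ref{ball} now gives a null-free set of size at least
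\begin{equation*}
\frac{\gamma_{8j}\,p^{4j}}{p^{4j-k}}=\gamma_{8j}\,p^{d/2}.\qedhere
\end{equation*}
\end{proof}

\subsection{The ground field is an extension field}

Lemma \ref{fundamental} already applies with $U=0$, and then it leads to a space of dimension $eh$ over $\F_p$. The constant in Theorem \ref{prime} falls quickly as the dimension grows, so we want $U$ to be large. The next lemma lowers the dimension to $(e-4)h+4$. In the first open case, $Q^+(7,p^2)$, this is exactly the dimension of $E_8$.

\begin{lem}\label{subspace}
Let $(V,Q)$ be a quadratic space over $\F_q$ of Witt index at least $2$. Then there are a trace function $\lambda$ and an $\F_p$-subspace $U$ of dimension $2(h-1)$ that satisfy (\ref{condition}).
\end{lem}
\begin{proof}
For $h=1$ take $\lambda={\rm id}$ and $U=0$. Let $h\geq2$. By assumption, $V$ contains a four-dimensional subspace with coordinates in which $Q=x_1x_2+x_3x_4$. We construct $U$ inside it.

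Let $\theta$ be a primitive element of $\F_q$ and put $\tau=\theta^2$. The order of $\tau$ is $(q-1)/2>\sqrt q-1$, so $\tau$ lies in no proper subfield. Thus $1,\tau,\dots,\tau^{h-1}$ is a basis of $\F_q$ over $\F_p$. Let $\lambda(x)$ be the coefficient of $\tau^{h-1}$ in $x$.

Fix a non-square $\nu$ of $\F_p$. For polynomials $f,g\in\F_p[t]$ of degree at most $h-2$, define
\begin{equation*}
u(f,g)=\big(f(\theta),\,f(-\theta),\,g(\theta),\,-\nu g(-\theta)\big).
\end{equation*}
The map $u$ is $\F_p$-linear, and we let $U$ be its image. The polynomial $f(t)f(-t)-\nu g(t)g(-t)$ is even, so it equals $R(t^2)$ for some $R\in\F_p[t]$. We then have
\begin{equation*}
Q(u(f,g))=R(\tau).
\end{equation*}

Suppose that $(f,g)\neq(0,0)$. Let $i$ be the larger of the two degrees, and let $f_i,g_i$ be the coefficients of $t^i$. Then $\deg R\leq i\leq h-2$, which gives $\lambda(R(\tau))=0$. The coefficient of $t^i$ in $R$ is $(-1)^i(f_i^2-\nu g_i^2)$. It is nonzero because $\nu$ is a non-square of $\F_p$, and hence $R(\tau)\neq0$. This proves (\ref{condition}). It also shows that $u$ is injective, so $\dim_{\F_p}U=2(h-1)$.
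\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $q=p^h$ be odd, and let $(V,Q)$ be a quadratic space over $\F_q$ of dimension $e$ and Witt index at least $2$. Put $d=(e-4)h+4$. Then $V$ has a null-free subset $A$ with
\begin{equation}\label{general}
|A|\geq (d+8)^{-(d+8)/2}\,q^{e/2}.
\end{equation}
If $Q$ is hyperbolic, then $A$ can be chosen with $|A|\geq\gamma_{8\lceil d/8\rceil}\,q^{e/2}$.
\end{thm}
\begin{proof}
Take $\lambda$ and $U$ from Lemma \ref{subspace}. By Lemma \ref{fundamental}, $W=U^\perp/U$ is a quadratic space over $\F_p$ of dimension $eh-4(h-1)=d\geq4$. In particular its Witt index $k$ is positive. Theorem \ref{prime} gives a null-free set $B\subseteq W$ with $|B|\geq c\sqrt{|W|}$. By (\ref{density}), its preimage $A$ is null-free and $|A|\geq c\,q^{e/2}$. If $Q$ is hyperbolic, then so is $W$, so that $k=d/2$ and $c=\gamma_{8\lceil d/8\rceil}$.

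It remains to bound $c$ in general. Since $8j\leq2k+6$, in all three cases of Theorem \ref{prime} we have $c\geq\gamma_D/\sqrt2$ for some $D$ with $8\leq D\leq d+8$. From $\Gamma(D/2+1)\leq(D/2)^{D/2}$ we get
\begin{equation*}
c\geq\frac{1}{\sqrt2}\Big(\frac{\pi}{D}\Big)^{D/2}\geq D^{-D/2}\geq(d+8)^{-(d+8)/2}.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor-main}
Let $q=p^h$ be odd and $n\geq2$. Then
\begin{align*}
\gamma_{8\lceil d/8\rceil}\,q^n+1&\leq\alpha(Q^+(2n+1,q))\leq q^n+1, && d=(2n-4)h+4,\\
\gamma_{8\lceil d/8\rceil}\,q^{2n+1}+1&\leq\alpha(H(2n+1,q^2))\leq q^{2n+1}+1, && d=(4n-4)h+4.
\end{align*}
In particular, for fixed $n$ and $h$, these two numbers are $\Theta(q^n)$ and $\Theta(q^{2n+1})$, respectively.
\end{corollary}
\begin{proof}
The upper bounds are (\ref{upper}). For the first lower bound, apply Theorem \ref{main} to the hyperbolic space of dimension $e=2n$ and use 1) of Lemma \ref{affine}. For the second, the form $\sum_{i=1}^{2n}z_i^{q+1}$ is an orthogonal sum of $2n$ anisotropic planes over $\F_q$. It is therefore hyperbolic of dimension $e=4n$. Apply Theorem \ref{main} to it and use 2) of Lemma \ref{affine}.
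\end{proof}

A {\it partial spread} of a polar space is a set of pairwise disjoint generators. In $Q^+(7,q)$ and in $Q(6,q)$ it has at most $q^3+1$ members.

\begin{corollary}\label{cor-7}
Let $q=p^h$ be odd, and put $c_h=\gamma_{8\lceil (h+2)/4\rceil}$. Then $Q^+(7,q)$ has a partial ovoid of size greater than $c_hq^3$, and both $Q^+(7,q)$ and $Q(6,q)$ have partial spreads of size greater than $c_hq^3$. For $q=p^2$ the constant is
\begin{equation*}
c_2=\gamma_8=\frac{\pi^4}{384}=0.25366\ldots
\end{equation*}
\end{corollary}
\begin{proof}
The first claim is the case $n=3$ of Corollary \ref{cor-main}, where $d=2h+4$. A triality of $Q^+(7,q)$ maps points to the generators of one family, and it maps non-orthogonal points to disjoint generators, see \cite{Kantor,HT}. This gives the partial spread of $Q^+(7,q)$. A nondegenerate hyperplane meets the quadric in a $Q(6,q)$ and meets each generator in a plane. These planes form the partial spread of $Q(6,q)$.
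\end{proof}

The same argument applies to the remaining orthogonal and Hermitian spaces, although there it does not reach the order of the ovoid bound.

\begin{corollary}\label{cor-other}
Let $q=p^h$ be odd. There is a constant $c>0$, depending only on $n$ and $h$, such that

1) $\alpha(Q(2n,q))\geq c\,q^{n-1/2}$ for $n\geq3$;

2) $\alpha(Q^-(2n+1,q))\geq c\,q^{n}$ for $n\geq3$;

3) $\alpha(H(2n,q^2))\geq c\,q^{2n}$ for $n\geq2$.
\end{corollary}
\begin{proof}
Combine (\ref{general}) with Lemma \ref{affine}. In 1) and 2) use the parabolic space of dimension $2n-1$ and the elliptic space of dimension $2n$. Both have Witt index $n-1\geq2$. In 3) use the form $\sum_{i=1}^{2n-1}z_i^{q+1}$, which has dimension $4n-2$ and Witt index $2n-2\geq2$.
\end{proof}

{\bf Example 1}. Let $q=p^2$ and $Q=x_1x_2+x_3x_4+x_5x_6$. In Lemma \ref{subspace} the kernel of $\lambda$ is $\F_p$, and
\begin{equation*}
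U=\{(a,a,a',-\nu a',0,0)~|~a,a'\in\F_p\}.
\end{equation*}
The space $U^\perp/U$ is isometric to $E_8/pE_8$. For $p=5$, take the zero vector and the $240$ roots. Any two distinct such vectors satisfy $1\leq(x-y)\cdot(x-y)/2\leq4$, so they give a null-free set of size $241$. Hence
\begin{equation*}
\alpha(Q^+(7,25))\geq25\cdot241+1=6026.
\end{equation*}
For comparison, $q^2+1=626$, and an ovoid would have $15626$ points. For $p=7$ we have $\gamma_8\cdot7^4>609$, so $\alpha(Q^+(7,49))\geq49\cdot610+1=29891$.

\begin{rmk}
The degree $h$ need not be fixed. Since $d+8\leq(e+8)h$, inequality (\ref{general}) gives $|A|\geq q^{e/2-\varepsilon}$ with
\begin{equation*}
\varepsilon=\frac{(e+8)\log\big((e+8)h\big)}{2\log p}.
\end{equation*}
So, for fixed $n$, we have $\alpha(Q^+(2n+1,q))=q^{n-o(1)}$ and $\alpha(H(2n+1,q^2))=q^{2n+1-o(1)}$ along any sequence of odd prime powers with $\log(2h)=o(\log p)$.
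\end{rmk}

\begin{rmk}
An additive subgroup cannot replace the set $A$. On an $\F_p$-subspace, the equation $Q(x)=0$ is a system of $h$ quadratic equations. By the Chevalley--Warning theorem it has a nonzero solution once the dimension exceeds $2h$. Thus a null-free additive subgroup has at most $q^2$ elements, whatever the value of $e$.
\end{rmk}

\begin{rmk}\label{rmk-h}
Blokhuis and Moorhouse \cite{BM} proved that a partial ovoid of a nondegenerate quadric in ${\rm PG}(m,p^h)$ has at most
\begin{equation*}
\left[\binom{p+m-1}{m}-\binom{p+m-3}{m}\right]^h+1
\end{equation*}
points. For $Q^+(9,3^h)$ this is $54^h+1$, whereas $q^4=81^h$. Hence no constant depending on $n$ alone can work in Corollary \ref{cor-main} for $n=4$. For $Q^+(7,q)$ their bound gives no such obstruction, which leads to the following questions.

{\bf Open Problem 1.} Is there an absolute constant $c>0$ such that $\alpha(Q^+(7,q))\geq c\,q^3$ for all $q$?

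{\bf Open Problem 2.} Does $\alpha(Q^+(7,p^2))/p^6$ tend to $1$ as $p\to\infty$?
\end{rmk}

\section{Conclusions}\label{sec:concl}

Let $q=p^h$ be odd. We showed that every quadratic space of dimension $e$ and Witt index at least $2$ over $\F_q$ contains a null-free set of size at least $c\,q^{e/2}$, with an explicit constant $c$ depending only on $e$ and $h$. For fixed $n$ and $h$ this gives
\begin{equation*}
\alpha(Q^+(2n+1,q))=\Theta(q^n)\qquad\text{and}\qquad\alpha(H(2n+1,q^2))=\Theta(q^{2n+1}).
\end{equation*}
For $Q^+(7,p^2)$, $Q^+(9,p)$ and $H(5,p^2)$, our partial ovoids have more than a quarter of the size of an ovoid. Two matters remain unsettled. We do not construct or exclude ovoids in any open case of Table \ref{table1}. Moreover, our bounds become weak when $p$ is fixed and $h$ grows.

\section{Appendix}

In both cases below, write $W=W_1\perp W_0$, where $W_1$ is hyperbolic of dimension $2k$ and $W_0$ is anisotropic. The proof of 1) in Theorem \ref{prime} provides an even lattice $L_1$ of rank $8j$ and covolume $p^{4j-k}$, together with a homomorphism $\varphi_1:L_1\to W_1$ satisfying (\ref{compatible}). We find a similar pair $(L_0,\varphi_0)$ for $W_0$, and then apply Lemma \ref{ball} to $L_1\perp L_0$ and $\varphi_1\oplus\varphi_0$.

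\subsection{Proof of 2) in Theorem \ref{prime}}

\begin{proof}
Here $d=2k+1$. A nonzero scalar multiple of a hyperbolic form is hyperbolic. So, after scaling $Q$, we may assume that $W_0=\F_p$ with the form $a\mapsto a^2$. Take $L_0=\sqrt2\,\Z$ and $\varphi_0(\sqrt2\,a)=a\bmod p$. This lattice is even and has covolume $\sqrt2$, and (\ref{compatible}) holds. We obtain a null-free set of size at least
\begin{equation*}
\frac{\gamma_{8j+1}\,p^{4j+1/2}}{\sqrt2\,p^{4j-k}}=\frac{\gamma_{8j+1}}{\sqrt2}\,p^{d/2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of 3) in Theorem \ref{prime}}

\begin{proof}
Here $d=2k+2$, and $W_0=\F_{p^2}$ with the norm form. Let $\mathcal O$ be a maximal order in the quaternion algebra over $\mathbb Q$ that is ramified exactly at $p$ and $\infty$. We use the following standard properties \cite[Chapters 13--15]{Voight}.

$\bullet$ The reduced norm ${\rm nrd}$ is positive definite and takes integer values on $\mathcal O$.

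$\bullet$ The bilinear form ${\rm trd}(x\overline y)$ has determinant $p^2$ on $\mathcal O$.

$\bullet$ There is a surjective ring homomorphism $\varphi_0:\mathcal O\to\F_{p^2}$ with $\varphi_0(x)^{p+1}={\rm nrd}(x)\bmod p$ for all $x\in\mathcal O$.

Let $L_0$ be $\mathcal O$ with the inner product $x\cdot y={\rm trd}(x\overline y)$, so that $x\cdot x/2={\rm nrd}(x)$. Then $L_0$ is an even lattice of rank $4$ and covolume $p$, and $\varphi_0$ satisfies (\ref{compatible}). We obtain a null-free set of size at least
\begin{equation*}
\frac{\gamma_{8j+4}\,p^{4j+2}}{p\cdot p^{4j-k}}=\gamma_{8j+4}\,p^{d/2}.\qedhere
\end{equation*}
\end{proof}

\end{document}
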